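\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Vol}{\mathrm{Vol}}

\title{Small toric spines via a single exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1$ be the nearest-neighbor graph on $\ZZ_m^d$. Alon and Klartag
proved that some set of at most $2\pi\sqrt d\,m^{d-1}$ vertices meets
every cycle of $G_1$ that goes around the torus, and Alon later reduced
the factor $\sqrt d$ to $O(\log d)$. We give a half-page proof of the
bound $6\ln(d+1)\,m^{d-1}$, which implies both results. It takes a
smallest such set, compares it with the set obtained by changing it
inside one ball, and sums a geometric series. No eigenvalues,
isoperimetric inequalities or random coverings are needed. The same
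comparison gives short proofs, with the original constants, of the
theorem of Alon and Klartag on edge spines and of the theorem of Kindler,
O'Donnell, Rao and Wigderson on the continuous torus.
\end{abstract}

\section{Introduction}

Let $m\geq 3$ and $d\geq 1$ be integers, and let $V=\ZZ_m^d$, with
coordinates written as $0,1,\ldots,m-1$. We consider two graphs on $V$.
In $G_\infty$, distinct vertices $x,y$ are joined when
$x-y\in\{0,\pm1\}^d$, and in $G_1$ they are joined when $\pm(x-y)$ is a
standard basis vector. Call a cycle {\em nontrivial} if some coordinate
takes all $m$ values along it, as happens whenever the cycle winds around
the torus. An {\em edge spine} is a set of edges, and a {\em vertex
spine} a set of vertices, meeting all nontrivial cycles. We use only two
properties of these cycles: their translates are nontrivial, and none of
them lies in the cube
$$
Q=\{1,\ldots,m-1\}^d .
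$$

The work of Raz \cite{Ra} on parallel repetition implies that an
$O(\sqrt d/m)$ fraction of the edges of $G_\infty$ suffices for an edge
spine. Alon and Klartag obtained the following explicit form of this
statement.

\begin{theo}[\cite{AK}]
\label{edge}
Put $D=3^d-1$, $\Lambda=(1+2\cos(\pi/m))^d-1$ and
$\mu=\sqrt{2D(D-\Lambda)}$. Then $G_\infty$ has an edge spine that uses
at most a $2\mu/D=O(\sqrt d/m)$ fraction of its edges.
\end{theo}

For vertex spines of $G_1$, the set $V\setminus Q$ gives the bound
$dm^{d-1}$, which Bollob\'as, Kindler, Leader and O'Donnell \cite{BKLO}
lowered to $d^{\log_2(3/2)}m^{d-1}$. The main new result of \cite{AK} is
the bound $2\pi\sqrt d\,m^{d-1}$. Soon afterwards Alon \cite{Al}, working
with even $m$, improved it to $O(m^{d-1}\log d)$. The next theorem
contains both estimates.

\begin{theo}
\label{vertex}
The graph $G_1$ has a vertex spine of size at most
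$$
6\ln(d+1)\,m^{d-1}\;<\;2\pi\sqrt d\,m^{d-1}.
$$
\end{theo}

The same question can be asked for the flat torus $\TT^d=\RR^d/\ZZ^d$.
Here a {\em spine} is a set meeting every non-contractible loop, and
$\Vol_j$ stands for $j$-dimensional Hausdorff measure. The complement of
the open cube $(0,1)^d$ is a compact spine of area $d$. Kindler,
O'Donnell, Rao and Wigderson showed that area $O(\sqrt d)$ is enough,
and a shorter proof appears in \cite{AK}.

\begin{theo}[\cite{KORW}]
\label{cont}
Some compact spine $S$ of $\TT^d$ satisfies
$\Vol_{d-1}(S)\leq 2\pi\sqrt d$.
\end{theo}

The proofs in \cite{AK} have two stages. First, a Cheeger inequality
supplies a subset of the cube with small boundary; for vertex boundary
this inequality is proved by a network flow argument. Second, the torus
is covered by a sequence of random translates of that subset, a spine is
assembled from parts of their boundaries, and its expected size is
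estimated. The proof in \cite{Al} also rests on finding one set with
small vertex boundary, which is the content of its main lemma.

Here we do not build a spine. We take a smallest one and observe that it
cannot have more elements inside a test set than the boundary of that set
has, since otherwise we could exchange the former for the latter.
Averaging over translations turns this into a bound on the size of the
whole spine. The bound holds for all test sets at once, so we may add it
up over a convenient family without deciding which member is good. For
Theorem \ref{vertex} all that remains is a geometric series, and no
individual test set has to be measured. For Theorems \ref{edge} and
\ref{cont} all that remains is one application of the Cauchy--Schwarz
inequality.

The contribution of this note is this way of proving the theorems; its
ingredients have earlier sources. Cut-and-paste comparison is classical
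for minimal surfaces, and Papasoglu \cite{Pa} applies it to nearly
minimal separating sets much as we do in Section 3. The use of random
translations for spines comes from \cite{Ra,KORW,AK}. The logarithmic
order in Theorem \ref{vertex} is Alon's, and so, to the best of our
recollection, is the use of $\ell_1$-balls cut off by a cube. Geometric
weights on radii are familiar from graph decompositions \cite{LS}. In
Theorems \ref{edge} and \ref{cont} the product of sines is taken from
\cite{KORW,AK}, and the computation with its level sets is the one that
underlies Cheeger's inequality \cite{Ch}. The discrete proofs are
self-contained, and the continuous one uses only Fubini's theorem and the
coarea formula.

\section{The discrete torus}

Let $K$ and $B$ be two sets of vertices, or two sets of edges. We say
that $B$ {\em guards} $K$ if every nontrivial cycle that meets $K$ also
meets $B$. The following lemma applies to both kinds of spines.

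\begin{lemma}
\label{exchange}
If $S$ is a spine of minimum size and $B$ guards $K$, then
$|(S+v)\cap K|\leq |B|$ for every $v\in V$.
\end{lemma}

\noindent{\bf Proof:}
The translate $S+v$ is also a spine of minimum size. Remove its elements
that lie in $K$, and add the elements of $B$. Since $B$ guards $K$, the
result is still a spine, so we have added at least as many elements as we
have removed. $\Box$

\subsection{Edge spines}

\noindent{\bf Proof of Theorem \ref{edge}:}
Let $S$ be a smallest edge spine of $G_\infty=(V,E)$. For $W\subseteq Q$,
let $K$ be the set of edges with at least one end in $W$, and
$\partial W$ the set of edges with exactly one end in $W$. A cycle that
meets $K$ and avoids $\partial W$ stays in $W\subseteq Q$, so
$\partial W$ guards $K$. A uniformly random translation moves any given
edge into $K$ with probability at least $|W|/m^d$. Averaging Lemma
\ref{exchange} over $v$ therefore gives
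\begin{equation}
\label{e1}
\frac{|S|}{m^d}\,|W|\leq|\partial W| .
\end{equation}

Let $s(j)=\sin(\pi j/m)$ and $\varphi(x)=\prod_i s(x_i)$, so that
$\varphi$ vanishes outside $Q$. Since $s(0)=s(m)$ and
$s(j-1)+s(j)+s(j+1)=(1+2\cos(\pi/m))s(j)$, the sum of $\varphi$ over the
neighbors of any $x\in Q$ is $\Lambda\varphi(x)$. As $G_\infty$ is
$D$-regular, expanding the squares yields
$$
\sum_{xy\in E}(\varphi(x)\pm\varphi(y))^2
=(D\pm\Lambda)\sum_{x}\varphi(x)^2 .
$$
Apply (\ref{e1}) to $W=\{x:\varphi(x)^2>t\}$, integrate over $t>0$, and
use Cauchy--Schwarz:
$$
\frac{|S|}{m^d}\sum_x\varphi(x)^2
\leq\sum_{xy\in E}|\varphi(x)^2-\varphi(y)^2|
\leq\sqrt{(D+\Lambda)(D-\Lambda)}\,\sum_x\varphi(x)^2 .
$$
Since $\Lambda\leq D$, we get $|S|\leq\mu m^d=(2\mu/D)|E|$.

For the order of magnitude, $1+2\cos(\pi/m)\geq3-\pi^2/m^2$ and
Bernoulli's inequality give
$D-\Lambda\leq 3^{d-1}d\pi^2/m^2\leq Dd\pi^2/(2m^2)$. Hence
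$2\mu/D\leq2\pi\sqrt d/m$. $\Box$

\subsection{Vertex spines}

\noindent{\bf Proof of Theorem \ref{vertex}:}
Let $S$ be a smallest vertex spine of $G_1$, and put $\delta=|S|/m^d$ and
$k=\lfloor m/2\rfloor$. The distance in $G_1$ from $(k,\ldots,k)$ to $x$
is $\rho(x)=\sum_i|x_i-k|$. For each integer $r\geq0$ let
$$
K_r=\{x\in V:\rho(x)\leq r\},\qquad
B_r=\{x\in K_r:\ \rho(x)=r\ \text{ or }\ x_i=0\text{ for some }i\}.
$$
All neighbors of a vertex of $K_r\setminus B_r$ lie in $K_r$. Hence a
cycle that meets $K_r$ and avoids $B_r$ stays in
$K_r\setminus B_r\subseteq Q$, and so $B_r$ guards $K_r$. Averaging Lemma
\ref{exchange} over $v$ gives
\begin{equation}
\label{e2}
\delta\,|K_r|\leq|B_r| .
\end{equation}

Define $q\in(0,1)$ by $q^k=1/(d+1)$, and let
$Z=\sum_{j=0}^{m-1}q^{|j-k|}$. The sum of $q^{\rho(x)}$ over all vertices
is $Z^d$, and over those with $x_i=0$, for a given $i$, it is
$q^kZ^{d-1}$. Multiply (\ref{e2}) by $(1-q)q^r$ and sum over $r\geq0$.
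Since $\sum_{r\geq\rho(x)}(1-q)q^r=q^{\rho(x)}$, we obtain
$$
\delta Z^d\leq(1-q)Z^d+d\,q^kZ^{d-1},
$$
where the two terms on the right account for the two kinds of vertices in
$B_r$. By the choice of $q$,
$$
d\,q^k=1-q^k=(1-q)(1+q+\cdots+q^{k-1})\leq(1-q)Z .
$$
As $k\geq m/3$, it follows that
$$
\delta\leq2(1-q)\leq2\ln\frac1q=\frac{2\ln(d+1)}{k}
\leq\frac{6\ln(d+1)}{m}.
$$
Finally, $6<2\pi$ and $\ln(d+1)\leq\sqrt d$, because $\ln(1+t^2)$
vanishes at $t=0$ and has derivative at most $1$. $\Box$

\medskip
\noindent{\bf Remarks:}
\begin{itemize}
\item
The proof uses only that no exchange
$S\mapsto((S+v)\setminus K_r)\cup B_r$ makes $S$ smaller. There are at
most $(dk+2)m^d$ different exchanges. Starting from $S=V$ and performing
improving exchanges until none is left, we find a spine as in Theorem
\ref{vertex} deterministically, in time polynomial in $|V|$.
\item
The random vertex spine of \cite{AK} can be viewed as the outcome of a
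long sequence of exchanges, one for each random translate, performed in
reverse order. Starting from a minimum spine is what allows us to look at
one exchange only.
\end{itemize}

\section{The continuous torus}

Let $\sigma\leq d$ be the infimum of $\Vol_{d-1}(S)$ over all compact
spines $S\subset\TT^d$. We do not need to know that it is attained.

\begin{lemma}
\label{level}
Let $f:\TT^d\to[0,\infty)$ be continuous and vanish outside $(0,1)^d$.
Then for every $t>0$,
$$
\sigma\,\Vol_d(\{f>t\})\leq\Vol_{d-1}(\{f=t\}).
$$
\end{lemma}

\noindent{\bf Proof:}
The set $K=\{f>t\}$ is open and $B=\{f=t\}$ is compact. By the
intermediate value theorem, a loop that meets $K$ and avoids $B$ stays in
$K\subseteq(0,1)^d$, and so is contractible. Thus, if $S$ is a compact
spine of finite area and $v\in\TT^d$, then $((S+v)\setminus K)\cup B$ is
a compact spine, and
$$
\sigma\leq\Vol_{d-1}(S)-\Vol_{d-1}((S+v)\cap K)+\Vol_{d-1}(B).
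$$
By Fubini's theorem, the average of $\Vol_{d-1}((S+v)\cap K)$ over $v$ is
$\Vol_{d-1}(S)\Vol_d(K)$. Take this average and let $\Vol_{d-1}(S)$ tend
to $\sigma$. $\Box$

\medskip
Recall the coarea formula \cite[Section 3.4]{EG}: if $f:\RR^d\to\RR$ is
Lipschitz and $A\subseteq\RR^d$ is measurable, then
$\int_A|\nabla f|=\int_{\RR}\Vol_{d-1}(A\cap\{f=t\})\,dt$.

\medskip
\noindent{\bf Proof of Theorem \ref{cont}:}
Let $\varphi(x)=\prod_i\sin(\pi x_i)$. With integrals taken over
$(0,1)^d$, we have $\int\varphi^2=2^{-d}$ and
$\int|\nabla\varphi|^2=d\pi^22^{-d}$. Apply Lemma \ref{level} to
$f=\varphi^2$ and integrate over $t>0$. The coarea formula and
Cauchy--Schwarz give
$$
\sigma\int\varphi^2\leq\int|\nabla f|=2\int\varphi\,|\nabla\varphi|
<2\Big(\int\varphi^2\int|\nabla\varphi|^2\Big)^{1/2}
=2\pi\sqrt d\int\varphi^2 .
$$
The second inequality is strict because $|\nabla\varphi|$ is not a
constant multiple of $\varphi$: it vanishes at the center of the cube,
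where $\varphi=1$, but not everywhere. Hence $\sigma<2\pi\sqrt d$, and
some compact spine has area less than $2\pi\sqrt d$. $\Box$

\medskip
\noindent{\bf Remark:}
The spine constructed in \cite{AK} lies in a finite union of smooth
hypersurfaces, and our argument gives this too. Take the infimum $\sigma$
only over compact spines with this property; the complement of $(0,1)^d$
is one of them. For $0<t<1$ the set $\{\varphi^2=t\}$ is a smooth
hypersurface, since the center is the only critical point of $\varphi$ in
the open cube. The exchange therefore preserves the property, and the
rest of the proof is unchanged.

\end{document}
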